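\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fr}{\mathrm{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
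\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\title{A Short Proof of Consistency and Asymptotic Normality\\ for Partially Observed Affine and Polynomial Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kallsen and Richert proved that the Gaussian quasi-maximum likelihood estimator in a partially observed polynomial state space model is consistent and asymptotically normal. We give a short proof of this theorem which uses no filtering theory, no Harris recurrence and no mixing rates. It rests on the fact that plane waves are approximate eigenvectors of every matrix in the quasi-likelihood. Moments of order $4$ instead of $4+\delta$ suffice. The explicit form of the asymptotic covariance matrix is recovered as well.

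\medskip
\noindent Key words: polynomial state space models, affine processes, quasi-maximum likelihood estimation, Toeplitz matrices, quadratic forms

\medskip
\noindent MSC (2020) subject classification: 62M05, 62F12, 62M15
\end{abstract}

\tableofcontents

\section{Introduction}
Affine processes \cite{DFS} and, more generally, polynomial processes \cite{CKT} owe their popularity in finance to their explicit conditional moments. Their likelihood is rarely explicit, least of all when components such as a stochastic volatility are hidden. It is therefore natural to estimate their parameters by maximising the likelihood of a Gaussian process with the same first two moments. Kallsen and Richert \cite[Theorems 3.3 and 3.4]{KR} showed that this quasi-maximum likelihood (QML) estimator is consistent and asymptotically normal.

Their proof follows the K\'alm\'an recursion by which the estimator is computed. It shows that the Riccati recursion and two of its derivatives converge uniformly at a geometric rate. It then establishes ergodicity of the state process augmented by the filter and its derivatives, a chain which is neither homogeneous nor irreducible. A stochastic equicontinuity estimate handles the Hessian, and a large deviations bound identifies the maximiser of the limiting criterion.

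The subject goes back to \cite{Whittle,Hannan,DH}, who consider stationary linear time series; see \cite{YB} for a direct treatment of the exact likelihood of ARMA models. Closer to the present setting, Schlemm and Stelzer \cite{SS} study stationary state space models by means of the steady-state filter. Norlyk \cite{Norlyk} treats the exact Gaussian likelihood of a scalar stationary series whose mean and autocovariances share parameters. He compares finite-past and infinite-past predictors through a uniform Baxter inequality. Both papers assume strong mixing conditions for asymptotic normality, and neither contains the theorem of \cite{KR}.

In this paper we do not split the likelihood into prediction errors. We keep it as one quadratic form in the data and argue as follows.
\begin{enumerate}
\item A strict triangle inequality yields all the stability of the Markov chain that is needed.
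\item Each matrix in the likelihood acts on plane waves approximately as a multiplication. This property passes at once to products, inverses and logarithms, and it identifies all limits.
\item The variance of a quadratic form in the noise is bounded by a multiple of its squared Frobenius norm. This gives the law of large numbers for each fixed parameter, and it reduces the score to a martingale.
\item The normalised likelihood is stochastically bounded in $\CC^3$. Pointwise convergence therefore implies convergence in $\CC^2$, so the Hessian requires no work of its own.
\end{enumerate}

The techniques are classical, and our contribution is their combination into a short proof. The second step is a variant of the Toeplitz calculus of \cite{GS,Gray}, which is applied to exact Gaussian likelihoods for example in \cite{Dahlhaus}. For plane waves as approximate eigenvectors see \cite{BG}, and for a related approach to Szeg\H{o}'s theorem see \cite{CM}. Our limiting criterion is that of Whittle with an additional term for the mean, as in \cite[(4.2)]{Norlyk}. Approximation of quadratic forms in the Frobenius norm is used in \cite{BGK}, and quadratic forms in martingale differences are studied in \cite{GTT}. The use of a Poisson equation is due to \cite{GL}, and we take from \cite{KR} the idea of solving it within the quadratic polynomials.

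Section \ref{s:setup} describes the model and Section \ref{s:main} states the results. All proofs are collected in Section \ref{s:proofs}. They use no result of \cite{KR}. The Appendix lists the three standard facts quoted in the proof of the main theorems, and a fourth one which serves only to put the asymptotic covariance matrix into the form of \cite[Theorem 3.11]{KR}. We do not revisit the covariance estimators, tests and examples of \cite{KR}.

\subsection*{Frequently used notation}
We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_\Fr$ for the Frobenius norm and $\|\cdot\|_q$ for the $L^q$-norm. The conjugate transpose of a matrix $M$ is $M^*$ and its spectral radius is $\rho(M)$. Inequalities between symmetric matrices refer to the Loewner order. For a function of the frequency $\omega$ we set $\langle\phi\rangle:=\frac1{2\pi}\int_{-\pi}^\pi\phi(\omega)\dd\omega$.

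The parameter set $\Theta\subset\R^k$ is compact and convex. After passing to its affine hull we may suppose that it has interior points. The space $\CC^r(\Theta)$ carries the supremum norm of all derivatives of order at most $r$, and $\partial_j:=\partial/\partial\theta_j$. The constants $c\in(0,\infty)$ and $\gamma\in(0,1)$ may change from line to line, but they depend neither on $\theta$ nor on any time index.

\section{The setup}\label{s:setup}

\subsection{Parametric polynomial state space models}
As in \cite{KR}, the state space $E\subset\R^d$ is a closed, connected, embedded smooth manifold, with or without boundary, which contains $0$ and spans $\R^d$. Let $\lambda_E$ be the Hausdorff measure of matching dimension on $E$. We use only that $E$ is closed, that $\lambda_E$ has support $E$, and that the functions $1,x_1,\dots,x_d$ are linearly independent on $E$.

\begin{definition}
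Let $X=(X(t))_{t\in\N}$ be an $E$-valued process adapted to a filtration $(\F_t)_{t\in\N}$. Suppose that under each $\PP_\theta$, $\theta\in\Theta$, it is a square-integrable Markov chain with kernel $P_\theta$. Put $\mathrm{vec}_{\otimes2}(x):=(x,x\otimes x)$. We speak of a \textbf{parametric polynomial state space model of order 2} if, for $t\geq1$ and with deterministic coefficients,
\begin{align*}
\E_\theta[X(t)\mid\F_{t-1}]&=a^\theta+A^\theta X(t-1),\\
\E_\theta[\mathrm{vec}_{\otimes2}(X(t))\mid\F_{t-1}]&=a^\theta_{\otimes2}+A^\theta_{\otimes2}\mathrm{vec}_{\otimes2}(X(t-1)).
\end{align*}
We set $N^\theta(t):=X(t)-a^\theta-A^\theta X(t-1)$ and $C^\theta(t):=\Cov_\theta(N^\theta(t))$.
\end{definition}

It is convenient to remove the redundancy in $\mathrm{vec}_{\otimes2}$. Extend $1,x_1,\dots,x_d$ to a basis $1,p_1,\dots,p_n$ of the polynomials of degree at most two, viewed as functions on $E$, and put $p:=(p_1,\dots,p_n)^\top$. On $E$, the maps $p$ and $\mathrm{vec}_{\otimes2}$ are affine functions of each other. Hence
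\begin{equation}\label{e:poly}
\E_\theta[p(X(t))\mid\F_{t-1}]=b^\theta+B^\theta p(X(t-1)),
\end{equation}
where $(b^\theta,B^\theta)$ is a fixed affine function of $(a^\theta_{\otimes2},A^\theta_{\otimes2})$. Moreover,
\begin{equation}\label{e:Xi}
\E_\theta[N^\theta(t)N^\theta(t)^\top\mid\F_{t-1}]=\Xi^\theta(X(t-1))
\end{equation}
for a matrix $\Xi^\theta$ whose entries are affine functions of $p$.

\subsection{Gaussian quasi-likelihood estimation}
The true parameter is $\vartheta\in\Theta$. We observe only $X_\oo(s):=HX(s)$, where $H$ projects onto the last $d-m\geq1$ coordinates. Stack the data into the column vector $y:=(X_\oo(1),\dots,X_\oo(t))$ and set $\eta_\theta:=\E_\theta(y)$ and $\Gamma_\theta:=\Cov_\theta(y)$, suppressing the dependence on $t$. The quasi-log-likelihood of \cite{KR} is the logarithm of the Gaussian density with these moments. Up to an additive constant it equals
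\begin{equation}\label{e:L}
L^\theta(t):=-\tfrac12\big[\log\det\Gamma_\theta+(y-\eta_\theta)^\top\Gamma_\theta^{-1}(y-\eta_\theta)\big].
\end{equation}
The quasi-score is $Z^\theta(t):=\nabla_\theta L^\theta(t)$. By Lemma \ref{l:Gamma}, both are well defined under the next two assumptions.

\begin{assumption}\label{a:A}
The model is polynomial of order 2, and $a^\theta_{\otimes2}$, $A^\theta_{\otimes2}$, $\E_\theta(X(0))$, $\Cov_\theta(X(0))$ are of class $\CC^3$ in $\theta$.
\end{assumption}

\begin{assumption}\label{a:B}
For each $\theta\in\Theta$,
\begin{enumerate}
\item $x\mapsto P_\theta(x,\cdot)$ is weakly continuous and every $P_\theta(x,\cdot)$ is equivalent to $\lambda_E$,
\item $\sup_t\E_\theta\|X(t)\|^4<\infty$.
\end{enumerate}
\end{assumption}

These are Assumptions A and B of \cite{KR}, with the exponent $4+\delta$ lowered to $4$.

\begin{proposition}\label{p:chain}
Assumptions \ref{a:A} and \ref{a:B} imply the following.
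\begin{enumerate}
\item $P_\theta$ has exactly one invariant law $\mu_\theta$. It is equivalent to $\lambda_E$ and has finite fourth moments, and the stationary chain is ergodic.
\item The maps $\theta\mapsto(A^\theta)^h$ and $\theta\mapsto(B^\theta)^h$ have $\CC^3$-norm at most $c\gamma^h$ for $h\in\N$.
\item Put $\alpha^\theta:=\int x\,\mu_\theta(\mathrm dx)$ and $C^\theta:=\int\Xi^\theta\dd\mu_\theta$. Then $\E_\theta(X(t))\to\alpha^\theta$ and $C^\theta(t)\to C^\theta$ in $\CC^3(\Theta)$ at a geometric rate, and $C^\theta(t)\geq c^{-1}\I$ for all $t\geq1$.
\end{enumerate}
\end{proposition}

Let $Y^{\mathrm{stat}}$ be the stationary Gaussian autoregression with coefficients $a^\theta,A^\theta$ and noise covariance $C^\theta$. Its observed part $Y_\oo^{\mathrm{stat}}$ has mean $\alpha^\theta_\oo:=H\alpha^\theta$ and spectral density $f_\theta/2\pi$, where
\[
f_\theta(\omega):=H\psi_\theta(\omega)C^\theta\psi_\theta(\omega)^*H^\top,\qquad
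\psi_\theta(\omega):=(\I-\e^{-\ii\omega}A^\theta)^{-1}.
\]
The matrix $f_\theta(\omega)$ is positive definite because $H\psi_\theta(\omega)$ has full row rank.

\begin{assumption}\label{a:C}
The map $\theta\mapsto(\alpha^\theta_\oo,f_\theta)$ is injective.
\end{assumption}

Assumption C of \cite{KR} asks instead that distinct parameters differ, at some time $s$, in the conditional mean function or the conditional covariance of $Y^{\mathrm{stat}}_\oo(s)$ given $Y^{\mathrm{stat}}_\oo(0),\dots,Y^{\mathrm{stat}}_\oo(s-1)$. The two versions are equivalent: each says that the law of the non-degenerate Gaussian process $Y^{\mathrm{stat}}_\oo$ determines $\theta$.

\begin{remark}\label{r:zero}
The recursion that evaluates $L^\theta(t)$ in \cite[Proposition 2.8]{KR} starts with an update at time $0$. If $X_\oo(0)$ is deterministic, this update is void and the recursion returns \eqref{e:L}. If $\Cov_\theta(X_\oo(0))$ is invertible for all $\theta$, it returns the Gaussian log-density of $y$ conditional on $X_\oo(0)$. Our results hold for this variant too.
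\end{remark}

\section{Main results}\label{s:main}
From now on Assumptions \ref{a:A}, \ref{a:B} and \ref{a:C} are in force.

\subsection{Consistency and asymptotic normality}\label{s:main1}
Let $\widehat\theta(t)$ be any $\F_t$-measurable maximiser of $\theta\mapsto L^\theta(t)$ over $\Theta$. The following are Theorems 3.3 and 3.4 of \cite{KR}.

\begin{theorem}\label{t:cons}
We have $\widehat\theta(t)\to\vartheta$ in $\PP_\vartheta$-probability.
\end{theorem}

\begin{theorem}\label{t:norm}
If $\vartheta\in\mathrm{int}(\Theta)$, there are a symmetric matrix $W(\vartheta)$ and a positive semidefinite matrix $U_\vartheta$ such that, under $\PP_\vartheta$,
\begin{enumerate}
\item $\frac1t\nabla_\theta Z^\theta(t)\big|_{\theta=\widehat\theta(t)}\to W(\vartheta)$ in probability,
\item $\frac1{\sqrt t}Z^\vartheta(t)\to\mathcal N(0,U_\vartheta)$ in law,
\item $\sqrt t\,(\widehat\theta(t)-\vartheta)\to\mathcal N\big(0,W(\vartheta)^{-1}U_\vartheta W(\vartheta)^{-1}\big)$ in law, provided that $W(\vartheta)$ is invertible.
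\end{enumerate}
\end{theorem}

\subsection{Explicit computation of the asymptotic covariance matrix}\label{s:main2}
Let $\bP$ be the law on $E^\Z$ of the two-sided stationary chain with kernel $P_\vartheta$. We denote the coordinate process again by $X$. The proof of Theorem \ref{t:norm} expresses $U_\vartheta$ as the covariance matrix under $\bP$ of the explicit random vector \eqref{e:xi}. It also leads to the formulas of \cite{KR}, which involve the steady-state K\'alm\'an filter.

Let $\Sigma^\theta,K^\theta,F^\theta$ be the matrices that Theorem \ref{t:riccati} associates with $A^\theta,C^\theta$. Under $\bP$, let $\widehat X^\theta$ be the stationary solution of $\widehat X^\theta(s+1)=a^\theta+K^\theta X_\oo(s)+F^\theta\widehat X^\theta(s)$. Put $\varepsilon^\theta(s):=X_\oo(s)-H\widehat X^\theta(s)$, $\Sigma^\theta_\oo:=H\Sigma^\theta H^\top$ and
\[
\ell^\theta(s):=-\tfrac12\big[\log\det\Sigma^\theta_\oo+\varepsilon^\theta(s)^\top(\Sigma_\oo^\theta)^{-1}\varepsilon^\theta(s)\big].
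\]
Then $\overline X:=(X,\widehat X^\vartheta,\nabla_\theta\widehat X^\vartheta)$ is a stationary Markov chain, whose transition operator we call $\overline P$. We have $\nabla_\theta\ell^\vartheta(s)=\zeta(\overline X(s))$ for an $\R^k$-valued quadratic polynomial $\zeta$.

\begin{theorem}\label{t:expl}
Let $\vartheta\in\mathrm{int}(\Theta)$.
\begin{enumerate}
\item We have
\[
-W(\vartheta)_{ij}=\tfrac12\big\langle\Tr\big(f_\vartheta^{-1}(\partial_if_\vartheta) f_\vartheta^{-1}\partial_jf_\vartheta\big)\big\rangle+(\partial_i\alpha_\oo^\vartheta)^\top f_\vartheta(0)^{-1}\partial_j\alpha_\oo^\vartheta.
\]
Thus $W(\vartheta)$ is invertible if and only if the derivative of $\theta\mapsto(\alpha_\oo^\theta,f_\theta)$ at $\vartheta$ is injective.
\item The equation $\zeta=\overline Pg-g$ is solved by a quadratic polynomial $g$, and
\[
U_\vartheta=\bE\Big[\big(gg^\top-(\overline Pg)(\overline Pg)^\top\big)(\overline X(0))\Big],\qquad W(\vartheta)=\bE\big[\nabla_\theta^2\ell^\vartheta(0)\big].
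\]
\end{enumerate}
\end{theorem}

The second part is \cite[Theorem 3.11]{KR}. Both expectations are stationary moments of degree at most four, which \cite[Algorithm 3.12]{KR} evaluates for models of order 4.

\section{Proofs}\label{s:proofs}

\subsection{Proofs for Section \ref{s:setup}}

\begin{proof}[Proof of Proposition \ref{p:chain}]
1. The averages of the laws of $X(1),\dots,X(t)$ under $\PP_\theta$ have bounded fourth moments. Hence they have a weak limit point $\mu_\theta$ on $E$ with finite fourth moments. It is invariant because $P_\theta$ preserves bounded continuous functions. Consequently $\mu_\theta=\mu_\theta P_\theta$ is equivalent to $\lambda_E$ and to every $P_\theta(x,\cdot)$.

Let $q\in L^1(\mu_\theta)$ be complex-valued, centred and non-zero. Then its values do not lie almost surely on one half-line issuing from $0$, neither under $\mu_\theta$ nor under $P_\theta(x,\cdot)$. So the triangle inequality $|P_\theta q|\leq P_\theta|q|$ is strict almost everywhere, and
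\begin{equation}\label{e:strict}
\int|P_\theta q|\dd\mu_\theta<\int|q|\dd\mu_\theta.
\end{equation}
Applied to centred indicator functions, this verifies the ergodicity criterion of Theorem \ref{t:erg}. The argument applies to every invariant law. As a proper mixture of two distinct ones is not ergodic, $\mu_\theta$ is unique.

2. The law of $X(1)$ is equivalent to $\lambda_E$. Hence \eqref{e:poly} gives $P_\theta p=b^\theta+B^\theta p$ $\lambda_E$-almost everywhere, which determines $b^\theta$ and $B^\theta$. In particular, their first $d$ rows are $a^\theta$ and $(A^\theta,0)$. So $a^\theta,A^\theta,b^\theta,B^\theta$ and the coefficients of $\Xi^\theta$ are of class $\CC^3$.

By invariance, $\overline p^\theta:=\int p\dd\mu_\theta$ satisfies $\overline p^\theta=b^\theta+B^\theta\overline p^\theta$. If $w^\top B^\theta=\lambda w^\top$ for a complex vector $w\neq0$, then $q:=w^\top(p-\overline p^\theta)$ is centred, non-zero and satisfies $P_\theta q=\lambda q$. Now \eqref{e:strict} gives $|\lambda|<1$. By compactness we can choose $\gamma$ with $\max_\theta\rho(B^\theta)<\gamma<1$. Differentiating
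\begin{equation}\label{e:cauchy}
(B^\theta)^h=\frac1{2\pi\ii}\oint_{|z|=\gamma}z^h(z\I-B^\theta)^{-1}\dd z
\end{equation}
under the integral proves the claim for $(B^\theta)^h$ and for its upper left block $(A^\theta)^h$.

3. The vector $\overline p^\theta=(\I-B^\theta)^{-1}b^\theta$ is of class $\CC^3$, and iterating \eqref{e:poly} yields
\begin{equation}\label{e:moment}
\E_\theta[p(X(s+h))\mid\F_s]=\overline p^\theta+(B^\theta)^h\big(p(X(s))-\overline p^\theta\big).
\end{equation}
Thus $\E_\theta\, p(X(t))\to\overline p^\theta$ in $\CC^3(\Theta)$ at a geometric rate. In view of \eqref{e:Xi}, this gives both limits. Next, $\Xi^\theta(x)$ is the covariance matrix of $P_\theta(x,\cdot)$, almost surely under the law of any $X(t)$ and under $\mu_\theta$. It is positive definite because no affine hyperplane carries $\lambda_E$. So all $C^\theta(t)$ and $C^\theta$ are positive definite. Together these matrices form a compact set, whence the uniform lower bound.
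\end{proof}

\subsection{Proofs for Section \ref{s:main1}}\label{s:proofs2}
We consider sequences, indexed by $t$, of real matrices $M=(M_{sr})_{s,r\leq t}$ and real vectors $v=(v(s))_{s\leq t}$ made of blocks of fixed size. Let $J_\omega$ be the block column with blocks $\e^{\ii s\omega}\I$, $s=1,\dots,t$, where the size of $\I$ is dictated by the context. Then
\begin{equation}\label{e:J}
J_\omega^*J_\omega=t\I,\qquad\langle J_\omega J_\omega^*\rangle=\I.
\end{equation}

\begin{definition}
A continuous matrix-valued function $\phi$ on $[-\pi,\pi]$ is the \textbf{symbol} of $M$, written $M\sim\phi$, if $\sup_t\|M\|<\infty$ and
\[
\|MJ_\omega-J_\omega\phi(\omega)\|=o(\sqrt t)\quad\text{for every }\omega.
\]
For vectors we write $v\sim\beta$ if $\|v-J_0\beta\|=o(\sqrt t)$.
\end{definition}

\begin{lemma}\label{l:symbol}
\begin{enumerate}
\item If $\sum_{h\in\Z}\|G(h)\|<\infty$, the block Toeplitz matrix $(G(s-r))_{s,r\leq t}$ has norm at most $\sum_h\|G(h)\|$ and symbol $\sum_hG(h)\e^{-\ii h\omega}$. If $D(s)\to C$, then $\mathrm{diag}(D(1),\dots,D(t))\sim C$.
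\item Symbols add and multiply. If $M\sim\phi$ is symmetric with $c^{-1}\I\leq M\leq c\I$, then $M^{-1}\sim\phi^{-1}$ and $\log M\sim\log\phi$.
\item If $M\sim\phi$ is square, then $\frac1t\Tr M\to\langle\Tr\phi\rangle$. If $M\sim0$, then $\|M\|_\Fr^2=o(t)$.
\item If $M\sim\phi$, $v\sim\beta$ and $v'\sim\beta'$, then $Mv\sim\phi(0)\beta$ and $\frac1tv^\top v'\to\beta^\top\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If a single $G(h)$ is non-zero, then $\|M\|\leq\|G(h)\|$, and $MJ_\omega$ agrees with $J_\omega G(h)\e^{-\ii h\omega}$ in all but at most $|h|$ blocks. Sum over $h$, using dominated convergence. In the diagonal case the squared error is at most $\sum_{s\leq t}\|D(s)-C\|^2=o(t)$.

2. Sums are clear, and products follow from
\[
MM'J_\omega-J_\omega\phi\phi'=M(M'J_\omega-J_\omega\phi')+(MJ_\omega-J_\omega\phi)\phi'.
\]
By \eqref{e:J} we have $\frac1tJ_\omega^*MJ_\omega\to\phi(\omega)$. In the second claim $\phi(\omega)$ is therefore Hermitian with spectrum in $[c^{-1},c]$. It remains to approximate $1/x$ and $\log x$ uniformly on this interval by polynomials.

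3. By \eqref{e:J} and bounded convergence, $\frac1t\Tr M=\langle\frac1t\Tr(J_\omega^*MJ_\omega)\rangle\to\langle\Tr\phi\rangle$. If $M\sim0$, then also $M^\top M\sim0$, and we take its trace.

4. This is immediate from the definitions and \eqref{e:J}.
\end{proof}

Put $\nu^\theta(1):=X(1)-\E_\theta(X(1))$ and $\nu^\theta(s):=N^\theta(s)$ for $s\geq2$. Under $\PP_\theta$ these are martingale differences if the filtration is started from the trivial $\sigma$-algebra. Solving the autoregression gives
\begin{equation}\label{e:factor}
y-\eta_\theta=R_\theta\nu^\theta,\qquad\Gamma_\theta=R_\theta D_\theta R_\theta^\top.
\end{equation}
Here $R_\theta$ is the lower triangular block Toeplitz matrix with blocks $H(A^\theta)^{s-r}$, $s\geq r$. The matrix $D_\theta$ is block diagonal with $D_\theta(1)=A^\theta\Cov_\theta(X(0))(A^\theta)^\top+C^\theta(1)$ and $D_\theta(s)=C^\theta(s)$ for $s\geq2$.

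\begin{lemma}\label{l:Gamma}
We have $\Gamma_\theta\geq c^{-1}\I$, and $R_\theta$, $\Gamma_\theta$, $\eta_\theta/\sqrt t$ have $\CC^3$-norm at most $c$. Moreover,
\[
R_\theta\sim H\psi_\theta,\quad R_\theta^\top\sim\psi_\theta^*H^\top,\quad\Gamma_\theta\sim f_\theta,\quad\partial_j\Gamma_\theta\sim\partial_jf_\theta,\quad\eta_\theta\sim\alpha^\theta_\oo,\quad\partial_j\eta_\theta\sim\partial_j\alpha^\theta_\oo.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{p:chain}, Lemma \ref{l:symbol}.1 applies to $R_\theta$, $R_\theta^\top$, $D_\theta$ and their derivatives, with bounds that are uniform in $\theta$. The blocks of $\eta_\theta$ converge to $\alpha_\oo^\theta$ in $\CC^3(\Theta)$. Together with \eqref{e:factor} and the product rule, this proves everything but the lower bound. For the latter, note that $w:=R_\theta^\top v$ satisfies
\begin{equation}\label{e:back}
H^\top v(s)=w(s)-(A^\theta)^\top w(s+1),\qquad w(t+1):=0.
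\end{equation}
Hence $\|v\|^2\leq c\|w\|^2\leq c\,w^\top D_\theta w=c\,v^\top\Gamma_\theta v$.
\end{proof}

From now on, an omitted parameter is equal to $\vartheta$, and we work under $\PP_\vartheta$ unless stated otherwise.

\begin{lemma}\label{l:var}
For all deterministic symmetric $M\in\R^{td\times td}$ and $v\in\R^{td}$,
\[
\Var(\nu^\top M\nu+v^\top\nu)\leq c\big(\|M\|_\Fr^2+\|v\|^2\big).
\]
\end{lemma}

\begin{proof}
The $\nu(s)$ are bounded in $L^4$. Write the random variable as $\sum_s\nu(s)^\top z_s+\sum_sq_s$ with
\[
z_s:=v(s)+2\sum_{r<s}M_{sr}\nu(r),\qquad q_s:=\nu(s)^\top M_{ss}\nu(s).
\]
The terms of the first sum are martingale differences. By the Cauchy--Schwarz inequality and Theorem \ref{t:burk}, its variance is at most
\[
c\sum_s\|z_s\|_4^2\leq c\sum_s\Big(\|v(s)\|^2+\sum_{r<s}\|M_{sr}\|^2\Big).
\]
Now let $r<s$. By \eqref{e:Xi}, $\E[q_s\mid\F_{s-1}]$ is an affine function of $p(X(s-1))$ with coefficients bounded by $c\|M_{ss}\|$. By \eqref{e:moment}, $\E[q_s\mid\F_r]$ therefore differs from a constant by at most $c\gamma^{s-r}\|M_{ss}\|$ in $L^2$. It follows that
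\[
|\Cov(q_r,q_s)|\leq c\gamma^{s-r}\|M_{rr}\|\|M_{ss}\|\leq c\gamma^{s-r}\big(\|M_{rr}\|^2+\|M_{ss}\|^2\big),
\]
which is true for $r=s$ as well. Summation yields $\Var(\sum_sq_s)\leq c\sum_s\|M_{ss}\|^2$.
\end{proof}

\subsubsection{A central limit theorem for the quasi-score}
Let $\vartheta\in\mathrm{int}(\Theta)$. For $j=1,\dots,k$ define
\[
\Phi_j:=\psi^*H^\top f^{-1}(\partial_jf)f^{-1}H\psi,\qquad\beta_j:=\psi(0)^\top H^\top f(0)^{-1}\partial_j\alpha_\oo.
\]
The function $\Phi_j$ is smooth, periodic and Hermitian, and $\Phi_j(-\omega)$ is the complex conjugate of $\Phi_j(\omega)$. Hence $\Phi_j(\omega)=\sum_{h\in\Z}G_j(h)\e^{-\ii h\omega}$ with real matrices satisfying $G_j(-h)=G_j(h)^\top$ and $\sum_h|h|\|G_j(h)\|<\infty$.

The quadratic polynomial $\frac12\Tr[G_j(0)(\Xi-C)]$ is centred under $\mu$, so it has the form $w_j^\top(p-\overline p)$. It equals $u_j-Pu_j$ for $u_j:=w_j^\top(\I-B)^{-1}p$. Consequently
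\begin{equation}\label{e:xi}
\begin{split}
\xi_j(s):={}&\tfrac12\Tr\big[G_j(0)\big(N(s)N(s)^\top-C\big)\big]+u_j(X(s))-u_j(X(s-1))\\
&+N(s)^\top\Big(\beta_j+\sum_{h=1}^\infty G_j(h)N(s-h)\Big)
\end{split}
\end{equation}
is a stationary martingale difference sequence under $\bP$. It is square-integrable because $\mu$ has fourth moments.

\begin{proposition}\label{p:clt}
Under $\PP_\vartheta$ we have $Z^\vartheta(t)/\sqrt t\to\mathcal N(0,U_\vartheta)$ in law, where $U_\vartheta:=\bE[\xi(0)\xi(0)^\top]$.
\end{proposition}

\begin{proof}
Differentiating \eqref{e:L} and inserting \eqref{e:factor} gives
\[
Z^\vartheta(t)_j=\tfrac12\big(\nu^\top M_j\nu-\E[\nu^\top M_j\nu]\big)+v_j^\top\nu
\]
with $M_j:=R^\top\Gamma^{-1}(\partial_j\Gamma)\Gamma^{-1}R$ and $v_j:=R^\top\Gamma^{-1}\partial_j\eta$. Here we used $\partial_j\log\det\Gamma=\Tr(\Gamma^{-1}\partial_j\Gamma)=\Tr(M_jD)$. Lemmas \ref{l:symbol} and \ref{l:Gamma} show that $M_j\sim\Phi_j$ and $v_j\sim\beta_j$.

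Let $M_j'$ and $v_j'$ have the blocks $G_j(s-r)$ and $\beta_j$ for $s,r\geq2$, and zero blocks otherwise. The full Toeplitz matrix $(G_j(s-r))_{s,r\leq t}$ has the same symbol as $M_j$, and its Frobenius distance from $M_j'$ is bounded. So Lemma \ref{l:symbol}.3 gives $\|M_j-M_j'\|_\Fr^2+\|v_j-v_j'\|^2=o(t)$. By Lemma \ref{l:var} and since $\sum_s\|C(s)-C\|<\infty$, we obtain $\|Z^\vartheta(t)_j-S_j(t)\|_2=o(\sqrt t)$ for
\[
S_j(t):=\sum_{s=2}^t\bigg(\tfrac12\Tr\big[G_j(0)\big(N(s)N(s)^\top-C\big)\big]+N(s)^\top\Big(\beta_j+\sum_{h=1}^{s-2}G_j(h)N(s-h)\Big)\bigg).
\]

Let $\varrho$ be the $\mu$-density of the law of $X(1)$ under $\PP_\vartheta$. Since $S(t)$ is a function of $X(1),\dots,X(t)$, it has the same law under $\PP_\vartheta$ as under $\PP':=\varrho(X(1))\cdot\bP$. Moreover,
\begin{equation*}
\bE\Big|S_j(t)-\sum_{s=2}^t\xi_j(s)\Big|\leq2\int|u_j|\dd\mu+c\sum_{h\geq1}h\|G_j(h)\|<\infty.
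\end{equation*}
After division by $\sqrt t$, this difference tends to $0$ in $\bP$-probability and hence in $\PP'$-probability. Theorem \ref{t:mclt} completes the proof.
\end{proof}

\subsubsection{A law of large numbers for the quasi-likelihood and its derivatives}
With $\delta_\theta:=\alpha_\oo^\vartheta-\alpha_\oo^\theta$, define $Q\in\CC^3(\Theta)$ by
\begin{equation}\label{e:Q}
-2Q(\theta):=\big\langle\log\det f_\theta+\Tr(f_\theta^{-1}f_\vartheta)\big\rangle+\delta_\theta^\top f_\theta(0)^{-1}\delta_\theta.
\end{equation}

\begin{proposition}\label{p:lln}
The functions $Q_t(\theta):=L^\theta(t)/t$ satisfy $\|Q_t-Q\|_{\CC^2}\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $\theta$ and put $\Delta:=\eta_\vartheta-\eta_\theta$, so that $y-\eta_\theta=R\nu+\Delta$. Then
\[
-2\,\E[L^\theta(t)]=\Tr\log\Gamma_\theta+\Tr(\Gamma_\theta^{-1}\Gamma_\vartheta)+\Delta^\top\Gamma_\theta^{-1}\Delta,
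\]
and $\E[Q_t(\theta)]\to Q(\theta)$ by Lemmas \ref{l:symbol} and \ref{l:Gamma}. Lemma \ref{l:var} gives
\[
\Var(L^\theta(t))\leq c\big(\|R^\top\Gamma_\theta^{-1}R\|_\Fr^2+\|R^\top\Gamma_\theta^{-1}\Delta\|^2\big)\leq ct.
\]
Hence $Q_t(\theta)\to Q(\theta)$ in probability for each $\theta$.

By Lemma \ref{l:Gamma} and $\partial_j\Gamma_\theta^{-1}=-\Gamma_\theta^{-1}(\partial_j\Gamma_\theta)\Gamma_\theta^{-1}$, the $\CC^3$-norm of $\Gamma_\theta^{-1}$ is at most $c$. That of $\log\det\Gamma_\theta$ is at most $ct$ because $\partial_j\log\det\Gamma_\theta=\Tr(\Gamma_\theta^{-1}\partial_j\Gamma_\theta)$. Thus $\|Q_t\|_{\CC^3}\leq c(1+\|y\|^2/t)$, which has bounded expectation. Given $\epsilon>0$, there is therefore a ball $\mathscr B\subset\CC^3(\Theta)$ with $\PP_\vartheta(Q_t-Q\notin\mathscr B)\leq\epsilon$ for all $t$.

Let $\theta_1,\theta_2,\dots$ be dense in $\Theta$. For some $l$, every $q\in\mathscr B$ with $\max_{i\leq l}|q(\theta_i)|\leq1/l$ satisfies $\|q\|_{\CC^2}\leq\epsilon$. Otherwise, by the Arzel\`a--Ascoli theorem, a sequence of counterexamples would have a limit point in $\CC^2(\Theta)$ which is non-zero and vanishes at all $\theta_i$. Convergence at the points $\theta_1,\dots,\theta_l$ now yields $\limsup_t\PP_\vartheta(\|Q_t-Q\|_{\CC^2}>\epsilon)\leq\epsilon$.
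\end{proof}

\subsubsection{Proof of consistency and asymptotic normality}

\begin{proof}[Proof of Theorems \ref{t:cons} and \ref{t:norm}]
Let $\lambda_i(\omega)>0$ be the eigenvalues of $f_\theta^{-1/2}f_\vartheta f_\theta^{-1/2}$. Then
\[
2\big(Q(\vartheta)-Q(\theta)\big)=\Big\langle\sum_i(\lambda_i-1-\log\lambda_i)\Big\rangle+\delta_\theta^\top f_\theta(0)^{-1}\delta_\theta.
\]
This is positive unless $f_\theta=f_\vartheta$ and $\delta_\theta=0$. By Assumption \ref{a:C}, $\vartheta$ is therefore the only maximiser of the continuous function $Q$ on the compact set $\Theta$. Since $Q(\widehat\theta(t))\geq Q(\vartheta)-2\sup_\Theta|Q_t-Q|$, Proposition \ref{p:lln} proves Theorem \ref{t:cons}.

Let $\vartheta\in\mathrm{int}(\Theta)$ and $W(\vartheta):=\nabla^2Q(\vartheta)$. By consistency and Proposition \ref{p:lln}, both $\nabla^2Q_t(\widehat\theta(t))$ and
\[
W_t:=\int_0^1\nabla^2Q_t\big(\vartheta+r(\widehat\theta(t)-\vartheta)\big)\dd r
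\]
tend to $W(\vartheta)$ in probability. This gives the first statement of Theorem \ref{t:norm}, and the second is Proposition \ref{p:clt}. With probability tending to one, $\widehat\theta(t)$ is an interior maximiser, and then
\[
0=\sqrt t\,\nabla Q_t(\widehat\theta(t))=Z^\vartheta(t)/\sqrt t+W_t\sqrt t\,(\widehat\theta(t)-\vartheta).
\]
Slutsky's lemma yields the third statement.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:zero}]
The conditional log-density is that of $(X_\oo(0),\dots,X_\oo(t))$ minus that of $X_\oo(0)$. The latter is a random $\CC^3$-function which does not depend on $t$, so it affects neither Proposition \ref{p:clt} nor Proposition \ref{p:lln}. For the former, let the block index start at $0$, with $\nu^\theta(0):=X(0)-\E_\theta(X(0))$ and $\nu^\theta(s):=N^\theta(s)$ for $s\geq1$.

Only the lower bound in Lemma \ref{l:Gamma} needs attention, as $D_\theta(0)=\Cov_\theta(X(0))$ may be singular. A multiple of $w^\top D_\theta w$ still dominates $\sum_{s\geq1}\|w(s)\|^2$ and $\|D_\theta(0)^{1/2}w(0)\|^2$. By \eqref{e:back} it then dominates $\sum_{s\geq1}\|v(s)\|^2$ and
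\[
\|D_\theta(0)^{1/2}H^\top v(0)\|^2=v(0)^\top\Cov_\theta(X_\oo(0))\,v(0)\geq c^{-1}\|v(0)\|^2.\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{s:main2}}

\begin{proof}[Proof of Theorem \ref{t:expl}]
1. The derivative $\partial_j$ of the integrand in \eqref{e:Q} is $\Tr[f_\theta^{-1}(\partial_jf_\theta)f_\theta^{-1}(f_\theta-f_\vartheta)]$. Differentiating once more at $\vartheta$ and using $\delta_\vartheta=0$ gives the formula. For the derivative $\partial_w$ in direction $w\in\R^k$ it reads
\[
-w^\top W(\vartheta)w=\tfrac12\big\langle\|f^{-1/2}(\partial_wf)f^{-1/2}\|_\Fr^2\big\rangle+\|f(0)^{-1/2}\partial_w\alpha_\oo\|^2,
\]
which proves the criterion for invertibility.

2. We work under $\bP$ and start with $W(\vartheta)$. At the solution of \eqref{e:dare}, the derivative of its right-hand side in $\Sigma$ is $S\mapsto FSF^\top$, which has spectral radius below one. By the implicit function theorem, $\Sigma^\theta,K^\theta,F^\theta$ are of class $\CC^3$. Let $\varphi_\theta$ be the function \eqref{e:phi} for these matrices. Since $X(s)=\alpha^\vartheta+\sum_{h\geq0}A^hN(s-h)$, solving the recursion for $\widehat X^\theta-\alpha^\theta$ gives
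\begin{equation}\label{e:innov}
\varepsilon^\theta(s)=\varphi_\theta(0)\delta_\theta+\sum_{h\geq0}\chi_h^\theta N(s-h),\qquad\sum_{h\geq0}\chi^\theta_h\e^{-\ii h\omega}=\varphi_\theta(\omega)H\psi_\vartheta(\omega).
\end{equation}
As in \eqref{e:cauchy}, the $\chi_h^\theta$ decay geometrically in $\CC^3(\Theta)$, so we may differentiate under sums and expectations.

For $z=\e^{-\ii\omega}$ we have $\det\varphi_\theta(\omega)=\det(\I-zA^\theta)/\det(\I-zF^\theta)$. This function of $z$ has no zeros or poles in the closed unit disc and equals $1$ at $0$. Hence $\langle\log|\det\varphi_\theta|\rangle=0$. Together with $f_\theta^{-1}=\varphi_\theta^*(\Sigma_\oo^\theta)^{-1}\varphi_\theta$ and Parseval's identity, this shows that $\bE[\ell^\theta(0)]=Q(\theta)$. Therefore $\bE[\nabla_\theta^2\ell^\vartheta(0)]=W(\vartheta)$ and $\bE[\zeta(\overline X(0))]=\nabla Q(\vartheta)=0$.

Next we solve the Poisson equation. Write $\overline X=(X,V)$. Then $V(s+1)$ is the sum of $\overline FV(s)$ and an affine function of $X(s)$, where $\overline F$ is block triangular with diagonal blocks $F$. Build up the quadratic polynomials in $(x,v)$ from the constants by adjoining successively the entries of $p(x)$, $v$, $x\otimes v$ and $v\otimes v$. The operator $\overline P$ preserves each of these spaces. On the successive quotients it acts through $B$, $\overline F$, $A\otimes\overline F$ and $\overline F\otimes\overline F$, all of spectral radius below one. So $\overline P-\I$ is invertible modulo constants, and $\zeta-(\overline Pg-g)$ is constant for some quadratic $g$. Taking expectations shows that the constant is $0$.

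It follows that $\sum_{s\leq t}\zeta(\overline X(s))$ differs by an $L^1$-bounded term from the martingale with increments $\overline Pg(\overline X(s-1))-g(\overline X(s))$. Their covariance matrix is the expression claimed for $U_\vartheta$. By Theorem \ref{t:mclt} and uniqueness of limits in law, it suffices to show that $\sum_{s\leq t}(\zeta(\overline X(s))-\xi(s))$ is bounded in $L^1$ as well.

By \eqref{e:innov},
\[
\partial_j\ell^\vartheta(s)=\text{const}+\sum_{h\geq0}\sigma_h^\top N(s-h)+\frac12\sum_{h,h'\geq0}N(s-h)^\top\kappa_{hh'}N(s-h'),
\]
where $\|\sigma_h\|\leq c\gamma^h$, $\|\kappa_{hh'}\|\leq c\gamma^{h+h'}$ and
\begin{align*}
\sum_h\sigma_h&=-\partial_j\big[\psi_\vartheta(0)^\top H^\top f_\theta(0)^{-1}\delta_\theta\big]_{\theta=\vartheta}=\beta_j,\\
\sum_{h,h'}\kappa_{hh'}\e^{-\ii(h'-h)\omega}&=-\partial_j\big[\psi_\vartheta^*H^\top f_\theta^{-1}H\psi_\vartheta\big]_{\theta=\vartheta}=\Phi_j.
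\end{align*}
As in \cite{PS}, shift each term forward in time until its latest index is $s$. A shift by $h$ alters at most $2h$ summands of a sum over $s=1,\dots,t$, so the total change of that sum is bounded in $L^1$. By the last display, the shifted terms add up to \eqref{e:xi} without its telescoping part $u_j(X(s))-u_j(X(s-1))$. The constants agree because both expressions are centred. This gives the required bound.
\end{proof}

\appendix
\section{Tools}

\subsection{Results from probability theory}
The following criterion can be found in \cite[Section 5.2]{DMPS}.

\begin{theorem}\label{t:erg}
Let $\mu$ be an invariant law of a Markov kernel $P$ on a Polish space. Suppose that $\mu(S)\in\{0,1\}$ for every Borel set $S$ with $P1_S=1_S$ $\mu$-almost everywhere. Then the two-sided stationary chain is ergodic.
\end{theorem}

The next bound is Burkholder's inequality \cite[Theorem 2.10]{HH}, applied componentwise and followed by the triangle inequality in $L^2$.

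\begin{theorem}\label{t:burk}
Martingale differences $z_1,\dots,z_t$ in $\R^d$ satisfy $\|\sum_sz_s\|_4^2\leq c\sum_s\|z_s\|_4^2$, where $c$ depends only on $d$.
\end{theorem}

Finally, we need the central limit theorem for stationary martingale differences, including its invariance under an absolutely continuous change of measure.

\begin{theorem}\label{t:mclt}
Let $\tau$ be an ergodic measure-preserving map for a probability measure $\bP$, and let $\xi(s)=\xi(0)\circ\tau^s$ be square-integrable martingale differences in $\R^k$. Then $T_t:=t^{-1/2}\sum_{s=1}^t\xi(s)$ converges in law to $\mathcal N(0,\bE[\xi(0)\xi(0)^\top])$ under every probability measure $\PP'\ll\bP$.
\end{theorem}

\begin{proof}
For $\PP'=\bP$ this is the theorem of Billingsley \cite{Bill} and Ibragimov \cite{Ibr}, combined with the Cram\'er--Wold device. The extension is due to Eagleson \cite{Eag}, and we recall the argument. Let $\varrho:=\mathrm d\PP'/\mathrm d\bP$ and let $q$ be bounded and Lipschitz. Since $T_t\circ\tau^i-T_t\to0$ in probability, we have $\bE[\varrho\,q(T_t)]-\bE[(\varrho\circ\tau^i)\,q(T_t)]\to0$ for each $i$. The averages of $\varrho\circ\tau^i$ over $i$ tend to $1$ in $L^1$ by the ergodic theorem. Hence $\bE[\varrho\,q(T_t)]-\bE[q(T_t)]\to0$.
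\end{proof}

\subsection{A result from linear systems theory}
The following description of the steady-state filter, see \cite[Proposition 2.1]{SS}, is used only for Theorem \ref{t:expl}.2.

\begin{theorem}\label{t:riccati}
Let $\rho(A)<1$, let $C$ be positive definite and let $H$ have full row rank. Then
\begin{equation}\label{e:dare}
\Sigma=A\Sigma A^\top+C-A\Sigma H^\top(H\Sigma H^\top)^{-1}H\Sigma A^\top
\end{equation}
has a unique positive definite solution. For $K:=A\Sigma H^\top(H\Sigma H^\top)^{-1}$ and $F:=A-KH$ we have $\rho(F)<1$. The filter with transfer function
\begin{equation}\label{e:phi}
\varphi(\omega):=\I-\e^{-\ii\omega}H(\I-\e^{-\ii\omega}F)^{-1}K
\end{equation}
maps the centred observations to their linear innovations, whose covariance matrix is $H\Sigma H^\top$. That is, $\varphi H\psi C\psi^*H^\top\varphi^*=H\Sigma H^\top$ for $\psi(\omega):=(\I-\e^{-\ii\omega}A)^{-1}$.
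\end{theorem}

\end{document}
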